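# Finite-Sample Randomization Tests for Distributional Null Hypotheses

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fisher randomization test (FRT) is exact under a sharp null hypothesis. Such a hypothesis fixes how the potential outcomes are paired within units, although no experiment identifies this pairing. We show that the pairing can be left arbitrary. Consider a two-arm completely randomized experiment with any arm sizes and any real outcomes. Suppose only that the finite-population distribution under treatment is stochastically no larger than that under control.

First, every increasing convex inequality for the treated total that holds over the randomization distribution also holds over the sampling distribution. Comparing the statistic with a tail mean of its randomization distribution therefore gives a test that is valid at every sample size. Second, the unmodified FRT is valid up to a logarithmic factor, and up to a constant factor for ordinal outcomes. Third, the log-optimal e-value for Fisher's null remains valid when only the two marginal distributions agree, in any outcome space. Apart from a degenerate case, this last property characterizes exchangeable designs. We extend the theory to stratified, clustered and paired experiments and to rank statistics.

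## 1. Introduction

### 1.1. Literature Review

The tests of Fisher (1935) and Pitman (1937) take their validity from the random assignment alone. Their null hypothesis is that no unit responds to treatment. Since Neyman (1935), statisticians have asked whether the tests remain valid when units do respond but the treatment has no effect on the population as a whole.

One answer is asymptotic. Building on Janssen (1997), Chung and Romano (2013) and Ding and Dasgupta (2018), Wu and Ding (2021) proved that a studentized FRT controls the limiting type I error under hypotheses on average effects. Cohen and Fogarty (2022) obtained a general version by prepivoting. These results need moment conditions and give no guarantee at a fixed sample size.

Finite-sample answers restrict either the effects or the outcomes. Caughey et al. (2023) showed that many FRTs are valid when no unit has a positive effect. Concentration inequalities give tests for outcomes with known bounds (Sandoval et al., 2026; Freidling, 2026).

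The closest work is by Sudijono, Dobriban and Tchetgen Tchetgen (2026), who treat binary outcomes. They prove that the FRT is valid for Neyman's null in three balanced designs. They also prove that twice its one-sided $p$-value is valid in every exchangeable design. They leave non-binary outcomes open.

With independent samples, monotone permutation tests are valid under stochastic ordering (Lehmann and Romano, 2005; see also *Permutation Tests for Compatibility*, 2026). The proofs choose a convenient coupling of the two distributions. That choice is unavailable in a finite population, where the coupling is fixed and affects the law of the data.

### 1.2. Our Contributions

We study hypotheses that constrain only the two marginal distributions of the potential outcomes. For binary outcomes these are Neyman's hypotheses. Our main results assume no moments, bounds, balance or large samples.

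Theorem 1 compares the sampling and randomization distributions of the treated total and yields a valid $p$-value. Theorem 2 bounds the size of the unmodified FRT. Theorem 3 shows that replacing Fisher's null by equality of marginals costs nothing in expected log evidence. Theorem 4 determines all designs in which the likelihood ratio of Theorem 3 stays valid. We know of no earlier finite-sample guarantee for these tests under these hypotheses beyond binary outcomes.

The proofs rest on an inequality between pairs of assignments (Lemma A1). We split the outcomes into binary layers, and in each layer we match the units that treatment moves up with units that it moves down. Different layers need different matchings, so no single relabeling of the units works. However, the layers recombine into a vector majorized by the observed outcomes, and this suffices.

Comparing assignments in pairs is the tournament idea of Sudijono et al. (2026), which they relate to Barber et al. (2021). We claim no novelty for the case of a single layer. Other borrowed ideas are credited where they are used.

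### 1.3. Organization and Notation

Section 2 sets up the problem and Section 3 states the main results. Section 4 gives special cases, Section 5 gives extensions, and Section 6 discusses what remains open. All proofs are in the supplementary material.

Write $\langle\cdot,\cdot\rangle$ for the inner product, $x_+=\max(x,0)$, and $1(\cdot)$ for an indicator. Write $b\prec x$ if $b$ lies in the convex hull of the coordinate permutations of $x$. This is majorization (Marshall, Olkin and Arnold, 2011).

## 2. Framework

### 2.1. Exchangeable Designs

Unit $i=1,\dots,N$ has fixed real potential outcomes $Y_i(1)$ and $Y_i(0)$. Its effect is $\tau_i=Y_i(1)-Y_i(0)$, and $\tau$ is the average of the $\tau_i$. The assignment $W\in\{0,1\}^N$ is the only source of randomness.

The design is *exchangeable* if permuting the units leaves the law of $W$ unchanged. Bernoulli trials are exchangeable. So is the completely randomized experiment (CRE) with $N_1\ge1$ treated and $N_0\ge1$ control units. For a CRE we write $\pi_j=N_j/N$.

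Under assignment $w$, the observed outcomes and the treated total are
$$y(w)=(Y_1(w_1),\dots,Y_N(w_N)),\qquad S(w)=\langle w,y(w)\rangle .$$

### 2.2. Distributional Null Hypotheses

Fisher's null is $H_{\rm F}$: $\tau_i=0$ for all $i$. We study
$$H_{=}:\ \#\{i:Y_i(1)\ge t\}=\#\{i:Y_i(0)\ge t\}\quad\text{for all }t,$$
$$H_{\le}:\ \#\{i:Y_i(1)\ge t\}\le\#\{i:Y_i(0)\ge t\}\quad\text{for all }t.$$
Equivalently, $H_\le$ says that $Y_i(1)\le Y_{\sigma(i)}(0)$ for all $i$, for some permutation $\sigma$. The bounded null of Caughey et al. (2023) requires $\sigma$ to be the identity.

The difference can be large. If $Y_i(0)=i$ for all $i$, $Y_i(1)=i+1$ for $i<N$ and $Y_N(1)=1$, then $H_=$ holds although all units but one benefit.

The hypothesis $H_\le$ implies Neyman's $\tau\le0$. Some such strengthening is unavoidable for unrestricted outcomes, by an argument in the manner of Bahadur and Savage (1956). In any population, making $Y_i(1)$ very negative forces $\tau\le0$ and leaves the data unchanged when $W_i=0$. A level $\alpha$ test of $\tau\le0$ thus has $\mathbb P(\text{reject},W_i=0)\le\alpha$ for each $i$. Summing over $i$ shows that its power in a CRE never exceeds $\alpha/\pi_0$.

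### 2.3. Fisher Randomization Tests and Tail Means

Let $W'$ be an independent copy of $W$, and put $S=S(W)$ and $S'=\langle W',y(W)\rangle$. Let $\mathbb P'$ and $\mathbb E'$ average over $W'$ with $W$ fixed. The law of $S'$ under $\mathbb P'$ is the randomization distribution, and the FRT $p$-value is
$$p=\mathbb P'(S'\ge S).$$
In a CRE this is the $p$-value of the difference in means. We may first apply any fixed nondecreasing score to the outcomes, because doing so preserves $H_\le$.

Define the *tail-mean $p$-value*
$$\bar p=\inf_{\lambda\ge0}\mathbb E'\{1+\lambda(S'-S)\}_+ .$$
This is the buffered exceedance probability of Rockafellar and Royset (2010), applied to the randomization distribution. Similar bounds appear in Bentkus (2004).

Clearly $p\le\bar p\le1$. By linear programming duality, $\bar p$ is the largest fraction of the randomization distribution whose mean is at least $S$. So the test rejects at level $\alpha$ when $S$ exceeds the *average* of the top $\alpha$ fraction. For a normal randomization distribution and $\alpha=0.05$, the standardized cutoff is $2.06$ instead of $1.64$.

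## 3. Main Results

### 3.1. Comparing the Sampling and Randomization Distributions

**Theorem 1.** Suppose the design is exchangeable and $H_\le$ holds.

(a) Let $\phi:\mathbb R\to\mathbb R$ be convex and nondecreasing, and let $c=c(W)$ be any function of the data. If $\mathbb E'\phi(S'-c)\le m$ at every assignment, then $\mathbb E\,\phi(S-c)\le m$.

(b) $\mathbb P(\bar p\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$.

Under $H_{\rm F}$ the randomization distribution is fixed and equals the sampling distribution. Under $H_\le$ it is random and can be strongly dependent on $S$. Theorem 1 holds regardless of this dependence. The next result shows that part (b) is attained and that $p$ itself needs a correction.

**Proposition 1.** For each integer $r\ge1$ there is a sequence of balanced CREs satisfying $H_=$, with events of probability $\rho_N\to4^{-r}$, such that on these events $\bar p=\rho_N$ and $p/\rho_N\to1/2$ in conditional probability.

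With $r=2$, the unmodified test at level $0.05$ has limiting size at least $1/16$.

### 3.2. The Unmodified $p$-Value

**Theorem 2.** Suppose $H_\le$ holds, and let $\alpha\in(0,1)$.

(a) In a CRE with arbitrary real outcomes,
$$\mathbb P(p\le\alpha)\le\frac{4\alpha\log^2(e/\alpha)}{\pi_0\pi_1}.$$

(b) In any exchangeable design, if the $Y_i(0)$ take at most $L$ distinct values, then $\mathbb P(p\le\alpha)\le8L^2\alpha$.

(c) In any exchangeable design, $\mathbb P(p\le\alpha)\le2\alpha$ if the $Y_i(0)$ take at most two values. The same holds if the multiset of pairs $(Y_i(1),Y_i(0))$ is unchanged when every pair is reversed.

No bound depends on the sample size, on the magnitudes of the outcomes or on the size of the effects. The populations in Proposition 1 satisfy the second condition in (c), so the factor 2 is sharp. For binary outcomes, (c) is Theorem 4 of Sudijono et al. (2026). The constants in (a) and (b) are too large for conventional levels, where $\bar p$ should be used.

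### 3.3. Likelihood Ratios

Here the outcomes may lie in any measurable space. The hypothesis $H_=$ then says that the two lists of potential outcomes agree up to order. An *e-value* for a hypothesis is a nonnegative statistic whose mean is at most one under every population satisfying it. For a real score $h$, define
$$E_h=\frac{\exp\{\sum_iW_i\,h(Y_i(W_i))\}}{\mathbb E'\exp\{\sum_iW_i'\,h(Y_i(W_i))\}} .$$

**Theorem 3.** Suppose the design is exchangeable.

(a) Every $E_h$, and every fixed mixture of them, is an e-value for $H_=$. For real outcomes and nondecreasing scores, these are e-values for $H_\le$.

(b) Consider the alternative in which the pairs $(Y_i(1),Y_i(0))$ are i.i.d., independent of $W$, with mutually absolutely continuous marginals $Q_1$ and $Q_0$. Let $h=\log(dQ_1/dQ_0)$. Under this alternative, $\mathbb E\log(E/E_h)\le0$ for every e-value $E$ for $H_{\rm F}$.

Part (b) is the known optimality of the conditional likelihood ratio (Koning, 2023; Ramdas and Wang, 2025, Section 6.7.7). The new statement is (a). Together they show that the log-optimal e-values for $H_{\rm F}$ and for the much larger $H_=$ coincide, at every $N$ and against every such alternative.

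### 3.4. Other Assignment Mechanisms

Wu and Ding (2021) conjectured that their asymptotic strategy extends to general assignment mechanisms. The analogous finite-sample question for $E_h$ has a complete answer.

**Theorem 4.** For any design on $\{0,1\}^N$, the following are equivalent.

1. For every real population satisfying $H_=$, $\mathbb E\{e^S/\mathbb E'e^{S'}\}\le1$.
2. The design is exchangeable, or it is supported on two complementary assignments.

The restriction to two arms also matters.

**Example 1.** Randomly assign three units to three arms, one to each. Let their potential outcomes be $(1,1,0)$, $(0,0,1)$ and $(0,0,0)$, so that the three marginals agree. Let $S=\sum_i\theta_{W_i}Y_i(W_i)$ with $(e^{\theta_1},e^{\theta_2},e^{\theta_3})=(1,x^2,x)$, and put $q=1+x+x^2$. Over the six assignments, $e^S/\mathbb E'e^{S'}$ takes each of the values $3/q$, $3x^2/q$ and $1$ twice. Its mean $1/3+(1+x^2)/q$ exceeds one for every positive $x\ne1$.

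## 4. Special Cases

### 4.1. Binary Outcomes

For binary outcomes, $H_\le$ is exactly Neyman's $\tau\le0$. Theorems 1 and 3 thus apply to Neyman's null for all arm sizes. In particular, the noncentral hypergeometric likelihood ratio at any odds ratio above one is an e-value for it.

### 4.2. Confidence Bounds without Constant Effects

Sort the two lists of potential outcomes and subtract them entry by entry. The differences are the quantile treatment effects. Their extremes $\Delta_{\min}$ and $\Delta_{\max}$ satisfy
$$\min_i\tau_i\le\Delta_{\min}\le\tau\le\Delta_{\max}\le\max_i\tau_i .$$
Let $\bar p(\delta)$ be computed after subtracting $\delta$ from the treated outcomes, and put $\delta_{\rm L}=\inf\{\delta:\bar p(\delta)>\alpha\}$. Define $\delta_{\rm U}$ symmetrically by negating the outcomes.

**Corollary 1.** In an exchangeable design, $\mathbb P(\delta_{\rm L}\le\Delta_{\max})\ge1-\alpha$ and $\mathbb P(\delta_{\rm U}\ge\Delta_{\min})\ge1-\alpha$. If the two marginals differ by a shift, then $[\delta_{\rm L},\delta_{\rm U}]$ covers $\tau$ with probability at least $1-2\alpha$, however much the $\tau_i$ vary.

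A positive $\delta_{\rm L}$ is evidence that some quantile of the population improves. This is stronger than evidence that some unit improves.

### 4.3. Multiple Outcomes

With $d$ outcomes, Theorem 3 gives an e-value for each one. Their average is an e-value for the global null. The procedure of Wang and Ramdas (2022) applied to them controls the false discovery rate. Neither statement restricts $d$ or the dependence among the outcomes.

## 5. Extensions

### 5.1. Stratified and Clustered Experiments

**Corollary 2.** Theorem 1 holds if the design is invariant under permutations within strata and $H_\le$ holds within each stratum. It also holds if clusters are assigned exchangeably and $H_\le$ holds for the cluster totals.

Nonnegative stratum weights can be absorbed into the outcomes.

### 5.2. Matched Pairs

Pairs admit a hypothesis that pools over strata. Let $n$ pairs be assigned by independent fair signs $W_i\in\{-1,1\}$. Let $D_i(s)$ be the treated-minus-control difference in pair $i$ when $W_i=s$. Put $S=\sum_iD_i(W_i)$ and $S'=\sum_iW_i'W_iD_i(W_i)$, and consider
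$$H_{\rm P}:\ \#\{(i,s):D_i(s)\ge t\}\le\#\{(i,s):D_i(s)\le-t\}\quad\text{for all }t>0 .$$
Fisher's null gives $D_i(1)=-D_i(-1)$ in every pair, whereas $H_{\rm P}$ constrains only the pooled list of $2n$ differences. For binary outcomes, $H_{\rm P}$ is again $\tau\le0$.

**Theorem 5.** Both conclusions of Theorem 1 hold for matched pairs under $H_{\rm P}$.

### 5.3. Rank Statistics

Rank the observed outcomes in increasing order, placing treated units below control units in any tie. For nondecreasing scores $a(1),\dots,a(N)$, let
$$U=\sum_iW_i\,a(\text{rank of unit }i),\qquad U'=\sum_iW_i'\,a(i).$$

**Theorem 6.** Suppose the design is exchangeable, $H_\le$ holds, and $a$ is convex or concave. Then $\mathbb E\phi(U)\le\mathbb E'\phi(U')$ for every convex nondecreasing $\phi$. Consequently $\inf_{\lambda\ge0}\mathbb E'\{1+\lambda(U'-U)\}_+$ is a valid $p$-value.

This covers the Wilcoxon, Savage and Stephenson scores.

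## 6. Discussion

In a two-arm CRE, inference from the treated total needs only what the sharp null says about the marginals. Dropping the rest costs nothing for likelihood ratios and a somewhat larger cutoff for $p$-values. The result complements studentization, which handles the larger hypothesis on means but only asymptotically.

We have not determined the worst-case size of the unmodified test for general real outcomes. Proposition 1 gives a factor of at least 2, while Theorem 2(a) gives a logarithmic factor that depends on the allocation. We do not know whether a universal constant suffices. By Example 1, a theory for several arms must take a different form. Finally, our guarantees concern the exact randomization distribution, and a Monte Carlo version of $\bar p$ carries simulation error.

## References

- Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.*
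- Barber, R. F., Candès, E. J., Ramdas, A. and Tibshirani, R. J. (2021). Predictive inference with the jackknife+. *Ann. Statist.*
- Bentkus, V. (2004). On Hoeffding's inequalities. *Ann. Probab.*
- Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null. *J. R. Stat. Soc. B.*
- Chung, E. and Romano, J. P. (2013). Exact and asymptotically robust permutation tests. *Ann. Statist.*
- Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. *J. R. Stat. Soc. B.*
- Devroye, L. and Lugosi, G. (2008). Local tail bounds for functions of independent random variables. *Ann. Probab.*
- Ding, P. and Dasgupta, T. (2018). A randomization-based perspective on analysis of variance. *Biometrika.*
- Fisher, R. A. (1935). *The Design of Experiments.* Oliver and Boyd.
- Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.
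- Janssen, A. (1997). Studentized permutation tests for non-i.i.d. hypotheses and the generalized Behrens–Fisher problem. *Statist. Probab. Lett.*
- Koning, N. W. (2023). Measuring evidence against exchangeability and group invariance with e-values. arXiv:2310.01153.
- Kwapień, S. and Woyczyński, W. A. (1992). *Random Series and Stochastic Integrals.* Birkhäuser.
- Lehmann, E. L. and Romano, J. P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer.
- Marshall, A. W., Olkin, I. and Arnold, B. C. (2011). *Inequalities: Theory of Majorization and Its Applications.* Springer.
- Neyman, J. (1935). Statistical problems in agricultural experimentation. *Suppl. J. R. Stat. Soc.*
- *Permutation Tests for Compatibility* (2026). arXiv:2612.27481.
- Pitman, E. J. G. (1937). Significance tests which may be applied to samples from any populations. *Suppl. J. R. Stat. Soc.*
- Ramdas, A. and Wang, R. (2025). *Hypothesis Testing with E-values.* arXiv:2410.23614.
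- Rockafellar, R. T. and Royset, J. O. (2010). On buffered failure probability in design and optimization of structures. *Reliab. Eng. Syst. Saf.*
- Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I. and Waudby-Smith, I. (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.
- Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.
- Tchen, A. H. (1980). Inequalities for distributions with given marginals. *Ann. Probab.*
- Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. *J. R. Stat. Soc. B.*
- Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. *J. Amer. Statist. Assoc.*

---

# Supplementary Material

## A1. Lemmas

**Lemma A1.** Under $H_\le$ there are vectors $b(w)\prec y(w)$ such that, for all $w,w'$,
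$$S(w)+S(w')\le\langle w',b(w)\rangle+\langle w,b(w')\rangle. \tag{A1}$$

*Proof.* Let $v_0<\dots<v_M$ be the distinct values of the potential outcomes. Put $d_l=v_l-v_{l-1}$ and $x_i^l(w)=1\{Y_i(w_i)\ge v_l\}$. Then $y_i(w)=v_0+\sum_{l\ge1}d_lx_i^l(w)$.

In layer $l$, call unit $i$ *up* if $Y_i(0)<v_l\le Y_i(1)$, and *down* if $Y_i(1)<v_l\le Y_i(0)$. By $H_\le$ there are at least as many down units as up units. Match each up unit to a different down unit. Let $\iota_l$ exchange matched units and fix all others, and define
$$b_i(w)=v_0+\sum_{l\ge1}d_l\,x^l_{\iota_l(i)}(w).$$

Both sides of (A1) are sums over layers, and $v_0$ contributes equally to each. Within a layer there are three cases.

- A unit that is neither up nor down has a constant $x_i^l$. It contributes $x_i^l(w_i+w_i')$ to both sides.
- An unmatched down unit contributes zero to the left side and a nonnegative amount to the right side.
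- An up unit $u$ matched to a down unit $v$ has $x_u^l(w)=w_u$, while $x_v^l(w)=1-w_v$. The pair contributes $w_u+w_u'$ to the left side. To the right side it contributes
$$w_u'(1-w_v)+w_v'w_u+w_u(1-w_v')+w_vw_u'=w_u+w_u'.$$

This proves (A1).

For the majorization, fix $z\in\mathbb R^N$. Let $Z(k)$ be the sum of the $k$ largest coordinates of $z$, and let $k_l=\sum_ix_i^l(w)$. Then
$$\langle z,b(w)\rangle\le v_0\sum_iz_i+\sum_ld_lZ(k_l).$$
The sets $\{i:x_i^l(w)=1\}$ are nested. Hence the permutation of $y(w)$ that is ordered like $z$ attains the right side. No hyperplane separates $b(w)$ from the permutations of $y(w)$, so $b(w)\prec y(w)$. ∎

**Lemma A2.** Let $W$ take finitely many values in $\mathbb R^n$, and let $\mathcal G$ be a finite group of orthogonal maps preserving its law. Let $S(w)=\langle w,y(w)\rangle$ and $S'=\langle W',y(W)\rangle$. Suppose that $b(w)$ lies in the convex hull of $\{gy(w):g\in\mathcal G\}$ for each $w$, and that (A1) holds. Then both conclusions of Theorem 1 hold.

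*Proof.* By Jensen's inequality and invariance, every convex $\psi$ satisfies
$$\mathbb E'\psi(\langle W',b(w)\rangle)\le\mathbb E'\psi(\langle W',y(w)\rangle). \tag{A2}$$
Now take any function $g\ge0$ of the assignment. Multiply (A1) by $g(w)g(w')$ and average over $W$ and $W'$. By symmetry,
$$\mathbb E\big[g(W)g(W')\{\langle W',b(W)\rangle-S(W)\}\big]\ge0, \tag{A3}$$
and the same holds with $S(W')$ in place of $S(W)$.

For (a), let $g(w)$ be the right derivative of $\phi$ at $S(w)-c(w)$. Convexity gives
$$\phi\{\langle W',b(W)\rangle-c(W)\}\ge\phi\{S(W')-c(W')\}+g(W')\{\langle W',b(W)\rangle-S(W')+c(W')-c(W)\}.$$
Multiply by $g(W)$ and take expectations. By (A2), the left side has expectation at most $m\,\mathbb Eg(W)$. In the last term, the two $c$ terms cancel by symmetry, and the rest is nonnegative by (A3). Thus
$$m\,\mathbb Eg(W)\ge\mathbb Eg(W)\cdot\mathbb E\phi(S-c).$$
This proves (a) if $\mathbb Eg(W)>0$. Otherwise $S-c$ always minimizes $\phi$, and (a) is immediate.

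For (b), let $R$ be the set of assignments with $\bar p\le\alpha$, and suppose $\rho=\mathbb P(W\in R)>0$. By (A3) with $g=1_R$, some $w\in R$ satisfies
$$\mathbb E'\big[1_R(W')\{\langle W',b(w)\rangle-S(w)\}\big]\ge0 .$$
For this $w$ and every $\lambda\ge0$, (A2) gives
$$\mathbb E'\big[1+\lambda\{\langle W',y(w)\rangle-S(w)\}\big]_+\ge\mathbb E'\Big(1_R(W')\big[1+\lambda\{\langle W',b(w)\rangle-S(w)\}\big]\Big)\ge\rho .$$
Hence $\rho\le\bar p(w)\le\alpha$. ∎

The next proof uses a reflection argument of the kind in Devroye and Lugosi (2008).

**Lemma A3.** In a CRE, fix $y\in\mathbb R^N$ and $t\in\mathbb R$. Let $f(w)=\langle w,y\rangle-t$, and suppose $q=\mathbb P\{f(W)\ge0\}>0$. Then
$$\inf_{\lambda\ge0}\mathbb E\{1+\lambda f(W)\}_+\le\Psi(q):=7q+\frac1{\pi_0\pi_1}\int_0^q\log^2(1/u)\,du .$$

*Proof.* Order the units so that $y_1\ge\dots\ge y_N$, and let $A=\{f\ge0\}$. The assignment treating the first $N_1$ units lies in $A$. So for $w\notin A$, the first control unit precedes the last treated unit. Exchange these two units to obtain $w^*$. No other single exchange raises $f$ by more. Let $B=\{w\notin A:w^*\in A\}$.

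*Step 1: the probability of $B$.* Let $K_1(w)$ be the length of the initial run of ones in $w$, and $K_0(w)$ the length of the final run of zeros. An assignment $w$ has at most $K_1(w)K_0(w)$ preimages under $*$. Hence $\mathbb P(B)\le\mathbb E(K_1K_0;A)$.

Since $\mathbb P(K_1\ge k)\le\pi_1^k\le e^{-\pi_0k}$, the variable $\pi_0K_1$ is stochastically smaller than a standard exponential. So is $\pi_1K_0$. Any such nonnegative variable $X$ has $\mathbb E(X^2;A)\le\int_0^q\log^2(1/u)\,du$. The Cauchy–Schwarz inequality now gives $\mathbb P(B)\le\Psi(q)-7q$.

*Step 2: a scale.* If $\mathbb P(B)+3q>1$, take $\lambda=0$ and we are done. Otherwise let $\delta$ be the smallest number with $\mathbb P(f\ge-\delta)\ge\mathbb P(B)+3q$. Then $\delta>0$ and
$$\mathbb P(f>-\delta)<\mathbb P(B)+3q .$$
The set $G=\{f\ge-\delta\}\setminus(A\cup B)$ has probability at least $2q$. At any $w\in G$, every single exchange raises $f$ by less than $\delta$.

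*Step 3: reflection.* We claim that for $x\ge2\delta$,
$$\mathbb P(f\ge x)\,\mathbb P(G)\le\mathbb P(f\ge x-2\delta)\,q. \tag{A4}$$
Draw $W$ and $W'$ independently. List the units treated only under $W$ in a uniformly random order $i_1,\dots,i_k$. Independently list those treated only under $W'$ as $j_1,\dots,j_k$. Interchanging $i_s$ and $j_s$ for any set of indices $s$ produces an equally likely configuration. The increments $y_{i_s}-y_{j_s}$ sum to $f(W)-f(W')$.

Suppose $f(W)\ge x$ and $W'\in G$. Each increment is then less than $\delta$, and their sum exceeds $\delta$. Let $s^*$ be the first index at which the partial sum reaches $\delta$. That partial sum is less than $2\delta$.

Interchange $i_s$ and $j_s$ for all $s\le s^*$. The new configuration has $f(W')\ge0$ and $f(W)\ge x-2\delta$. The map is injective, because $s^*$ is the first index at which the new partial sum is at most $-\delta$. This proves (A4).

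*Step 4: conclusion.* Iterating (A4) gives $\mathbb P(f\ge2\delta k)\le2^{-k}q$ for $k=0,1,\dots$, so $\mathbb Ef_+\le4\delta q$. Therefore
$$\mathbb E(1+f/\delta)_+\le\mathbb P(f>-\delta)+\mathbb Ef_+/\delta\le\mathbb P(B)+7q\le\Psi(q). \qquad∎$$

**Lemma A4.** Let $W$ be exchangeable. Partition the units into blocks of size at most $L$, and suppose $b\prec y$ within each block. Then for all $t$,
$$\mathbb P(\langle W,b\rangle\ge t)\le4L^2\,\mathbb P(\langle W,y\rangle\ge t).$$

*Proof.* A *transfer* replaces two coordinates $(x,x')$ by $(x-d,x'+d)$, where $0\le d\le x-x'$. A *round* is a set of transfers on disjoint pairs.

*A round at most doubles any upper tail probability.* This is the contraction principle for random signs (Kwapień and Woyczyński, 1992), and we recall its proof. Condition on $W$ outside the pairs and on its sum within each pair. The linear statistic before the round then has the law of $c+\sum_{j\le k}\epsilon_jg_j$, with independent fair signs $\epsilon_j$. After the round it has the law of $c+\sum_{j\le k}\theta_j\epsilon_jg_j$, where we may assume $1\ge\theta_1\ge\dots\ge\theta_k\ge0$.

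The second sum is a convex combination of the partial sums $T_0=0,T_1,\dots,T_k$ of the first. Lévy's inequality gives $\mathbb P(\max_jT_j\ge s)\le2\mathbb P(T_k\ge s)$ for every real $s$, which proves the claim.

*At most $2\lceil\log_2L\rceil$ rounds lead from $y$ to $b$.* Blocks can be handled simultaneously, so consider one block. By exchangeability, we may sort both vectors in decreasing order. Call $i$ a donor if $y_i>b_i$ and a recipient if $y_i<b_i$.

Repeatedly link the first donor with remaining surplus to the first recipient with remaining need, and assign the smaller of the two amounts to that link. By majorization, each donor precedes its recipients, so its target $b_i$ is at least theirs. Each link exhausts one of its ends, so the links form a forest.

Root each tree and split the links by the parity of the parent's depth. This gives two phases, each consisting of disjoint stars. At the end of each phase, donors are at or above their targets and recipients are at or below theirs.

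Consider a star whose center is a donor. The center's final value in this phase is at least that of every leaf. Make the leaf with the highest final value a second center, and divide the other leaves between the two centers as evenly as possible. Move to the second center its own need and the needs of its leaves. This is a transfer, because the first center stays above the starting value of the second.

We now have two stars of the same kind, each with at most half as many vertices, rounded up. So $\lceil\log_2L\rceil$ rounds complete the phase. Stars centered at a recipient are handled by negating the coordinates. Finally, $2^{2\lceil\log_2L\rceil}\le4L^2$. ∎

## A2. Proofs of the Main Theorems

**Proof of Theorem 1.** Apply Lemmas A1 and A2, with $\mathcal G$ the group of coordinate permutations. ∎

**Proof of Theorem 2.** (a) Lemma A3, applied with $y=y(W)$ and $t=S$, gives $\bar p\le\Psi(p)$. Since $\Psi$ is increasing, Theorem 1(b) gives $\mathbb P(p\le\alpha)\le\Psi(\alpha)$. Put $\ell=\log(1/\alpha)$. The integral in $\Psi(\alpha)$ equals $\alpha(\ell^2+2\ell+2)$, which is at most $2\alpha(\ell+1)^2$. Also $7\le2/(\pi_0\pi_1)$. The bound follows.

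(b) We have
$$S'-S=\sum_{i:W_i=0,\,W_i'=1}Y_i(0)-\sum_{i:W_i=1,\,W_i'=0}Y_i(1).$$
Raising each $Y_i(1)$ to $Y_{\sigma(i)}(0)$ can therefore only lower $p$. So we may assume $H_=$, with at most $L$ distinct values.

Regard unit $i$ as a directed edge from $Y_i(0)$ to $Y_i(1)$. In-degrees equal out-degrees, so the edges split into cycles of length at most $L$. Each cycle satisfies $H_=$. Applying Lemma A1 to each cycle gives (A1), with $b(w)\prec y(w)$ within each cycle.

Let $R=\{w:p(w)\le\alpha\}$ have probability $\rho$. By (A1), any $w,w'\in R$ satisfy $\langle w',b(w)\rangle\ge S(w)$ or $\langle w,b(w')\rangle\ge S(w')$. Hence, by Lemma A4,
$$\rho^2\le2\sum_{w\in R}\mathbb P(W=w)\,\mathbb P'\{\langle W',b(w)\rangle\ge S(w)\}\le2\rho\cdot4L^2\alpha .$$

(c) Under either condition, the cycles can be taken to have length at most two. On such a cycle, $b(w)$ is a permutation of $y(w)$. The last display then holds without the factor $4L^2$. ∎

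**Proof of Theorem 3.** (a) The scores $h(Y_i(j))$ satisfy $H_\le$. Apply Theorem 1(a) to them with $\phi=\exp$ and $c=\log\mathbb E'e^{S'}$. Mixtures follow by Tonelli's theorem.

(b) Under the alternative, given the observed outcome vector $y$, the assignment $w$ has probability $\mathbb P(W=w)E_h(w,y)$. Validity under $H_{\rm F}$ means that $\sum_w\mathbb P(W=w)E(w,y)\le1$ for every $y$. Hence $\mathbb E(E/E_h)\le1$, and Jensen's inequality completes the proof. ∎

**Proof of Theorem 4.** Write $P(w)=\mathbb P(W=w)$.

Assume statement 2. Exchangeable designs are covered by Theorem 3, and a deterministic design gives a ratio equal to one. Otherwise the design treats a set $A$ or its complement, with log odds $\kappa$. Let $\Lambda(x)=e^x/(1+e^x)$. The expectation in statement 1 equals
$$\Lambda\Big\{\kappa+\sum_{A}Y_i(1)-\sum_{A^c}Y_i(0)\Big\}+\Lambda\Big\{-\kappa+\sum_{A^c}Y_i(1)-\sum_{A}Y_i(0)\Big\}.$$
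Under $H_=$ the two arguments sum to zero, so the expectation is one.

Now assume statement 1. For $y\in\mathbb R^N$, define
$$Z(y)=\sum_wP(w)e^{\langle w,y\rangle},\qquad r_i(y)=\partial_i\log Z(y).$$
Fix $u\ne v$ and a vector $y$ with $y_u=y_v$. Start from $Y_i(1)=Y_i(0)=y_i$, and add $\varepsilon$ to $Y_u(1)$ and to $Y_v(0)$. This population satisfies $H_=$ for every real $\varepsilon$.

The expectation in statement 1 equals one at $\varepsilon=0$, so its derivative must vanish there. That derivative is
$$\sum_w\frac{P(w)e^{\langle w,y\rangle}}{Z(y)}\{w_u-r_uw_u-r_v(1-w_v)\}=(r_u-r_v)(1-r_u-r_v).$$
Both factors are real analytic on the hyperplane $y_u=y_v$. So one of them vanishes identically on it.

Multiply that factor by $Z$ and use the linear independence of distinct exponentials. If $r_u-r_v\equiv0$, then $P$ is invariant under exchanging $u$ and $v$. If $1-r_u-r_v\equiv0$, then $W_u+W_v=1$ almost surely.

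If the first case holds for all pairs, the design is exchangeable. Otherwise $W_u+W_v=1$ for some pair. For any third unit $k$, either $W_k+W_u=1$, or $k$ and $u$ can be exchanged, which gives $W_k+W_v=1$. Every coordinate thus equals $W_u$ or $1-W_u$ almost surely, so the support lies in a complementary pair. ∎

**Proof of Theorem 5.** We verify the conditions of Lemma A2, with $y_i(w)=w_iD_i(w_i)$ and $\mathcal G$ the signed permutations.

Let $0=v_0<v_1<\dots<v_M$ list zero and the distinct positive values of $|D_i(s)|$, and put $d_l=v_l-v_{l-1}$. Then
$$D_i(s)=\sum_ld_la_i^l(s),\qquad a_i^l(s)=\operatorname{sign}\{D_i(s)\}\,1\{|D_i(s)|\ge v_l\}.$$
Fix a layer and drop the index $l$. Choose $o_i\in\{-1,1\}$ with $a_i(o_i)\ge a_i(-o_i)$, and call $(a_i(o_i),a_i(-o_i))$ the type of pair $i$. Put $\xi_i=o_iw_i$ and $a_i=a_i(w_i)$.

We construct $\beta_i(w)\in[0,1]$ such that $\sum_i\beta_i\le\sum_i|a_i|$ and
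$$\sum_i\{a_i(w_i)+a_i(w_i')\}\le\sum_i\{\xi_i'\beta_i(w)+\xi_i\beta_i(w')\}. \tag{A5}$$

Match type $(1,1)$ with type $(-1,-1)$, and type $(1,0)$ with type $(0,-1)$, as far as possible. By $H_{\rm P}$, each leftover $(1,1)$ can then be grouped with two leftover pairs of type $(0,-1)$. Likewise, leftover pairs of type $(1,0)$ can be grouped, one or two at a time, with a leftover $(-1,-1)$. Both requirements hold group by group with the following choices.

- For type $(1,-1)$ we have $a_i=\xi_i$. Set $\beta_i=1$.
- For $u$ of type $(1,0)$ matched with $v$ of type $(0,-1)$, we have $a_u+a_v=(\xi_u+\xi_v)/2$. Set $\beta_u=|a_v|=(1-\xi_v)/2$ and $\beta_v=|a_u|=(1+\xi_u)/2$. The product terms in (A5) cancel, giving equality.
- In a leftover group, set $\beta_i=1/2$ on the members of type $(1,0)$ or $(0,-1)$, and $\beta_i=0$ on the constant member. Then $\sum a_i\le\sum\xi_i\beta_i$ over the group. Also $\sum\beta_i\le1$, which is $|a_i|$ for the constant member.
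- For all other pairs, set $\beta_i=0$. Their $a_i$ have a nonpositive sum.

Define $b_i(w)=\sum_ld_lo_i^l\beta_i^l(w)$. Summing (A5) over the layers gives (A1).

For any $z\in\mathbb R^n$, the sum $\sum_iz_io_i^l\beta_i^l$ is at most the sum of the $k_l$ largest $|z_i|$, where $k_l=\sum_i|a_i^l|$. The supports of the layers are nested, so one signed permutation of $y(w)$ attains all these bounds. By separation, $b(w)$ lies in the required convex hull. ∎

**Proof of Theorem 6.** The argument is an uncrossing in the manner of Tchen (1980). Suppose first that $a$ is convex.

Label the units so that $Y_1(0)\le\dots\le Y_N(0)$, and choose $\sigma$ with $Y_i(1)\le Y_{\sigma(i)}(0)$. If $Y_i(1)>Y_j(0)$, then $\sigma(i)>j$. Replacing $(Y_i(1),Y_i(0))$ by $(\sigma(i),i)$ therefore cannot lower $U$, and we make this replacement.

If $\sigma$ is not the identity, let $k$ be its largest non-fixed point. Put $u=\sigma^{-1}(k)$ and $c=\sigma(k)$, both less than $k$. Modify $\sigma$ so that $u\mapsto c$ and $k\mapsto k$. We show that this cannot lower $\mathbb E\phi(U)$.

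The observed values in each arm are unchanged when $W_u=W_k$. Otherwise, fix the other assignments. The two possibilities for $(W_u,W_k)$ are then equally likely. Let $U(x,z)$ be the statistic when these two units supply the treated value $x$ and the control value $z$. The modification replaces $U(k,k)$ and $U(c,u)$ by $U(c,k)$ and $U(k,u)$. By monotonicity, $U(k,u)$ is the largest of the four.

Raising the treated value from $c$ to $k$ increases $U$ by $\sum\{a(j)-a(j-1)\}$. The sum runs over the ranks $j$, before the move, of the controls with values in $[c,k)$. Changing $z$ from $k$ to $u$ can only raise these ranks and add a term. Since $a$ is convex and nondecreasing,
$$U(k,k)-U(c,k)\le U(k,u)-U(c,u).$$
The new pair of values thus has a maximum and a sum at least as large as the old pair. So the sum of $\phi$ over the pair does not decrease. Repeating the step leads to the identity permutation, for which $U$ has the law of $U'$.

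For concave $a$, negate the outcomes, exchange the arms and use the convex scores $-a(N+1-j)$. This preserves $H_\le$ and the rule for ties, and it changes $U$ and $U'$ by the same constant.

Finally, suppose the rejection event has probability $\rho>0$, and let $u_0$ be the smallest value of $U$ on it. For every $\lambda\ge0$,
$$\mathbb E'\{1+\lambda(U'-u_0)\}_+\ge\mathbb E\{1+\lambda(U-u_0)\}_+\ge\rho .$$
Taking the infimum over $\lambda$ gives $\rho\le\alpha$. ∎

## A3. Proofs of Other Results

**Proof of Proposition 1.** Take $r$ units with both outcomes equal to $2m$ and $r$ units with both equal to $-2m$. Add $m$ units with $(Y_i(1),Y_i(0))=(1,0)$ and $m$ units with $(0,1)$. Treat half of the $N=2m+2r$ units.

Let $A$ be the set of assignments that treat all of the first $r$ units and none of the second $r$. Its probability is
$$\rho_N=\binom{2m}{m}\Big/\binom{2m+2r}{m+r}\to4^{-r}\qquad(m\to\infty).$$
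For $W\in A$, let $J$ be the number of treated units of type $(1,0)$. Each arm then shows exactly $J$ ones.

If $W'\notin A$, then $S'-S\le-m$. Given $W'\in A$, the difference $S'-S$ is symmetric about zero and at most $m$ in absolute value. Restricting the expectation to $W'\in A$ gives $\bar p\ge\rho_N$, and $\lambda=1/m$ gives equality. Moreover,
$$p=\frac{\rho_N}2\left\{1+\binom{2J}{J}\binom{2m-2J}{m-J}\Big/\binom{2m}{m}\right\}.$$
Given $W\in A$, we have $J/m\to1/2$ in probability. The second term in braces then tends to zero by Stirling's formula. ∎

**Proof of Corollary 1.** Subtracting $\Delta_{\max}$ from every $Y_i(1)$ gives a population satisfying $H_\le$. By Theorem 1(b), $\bar p(\Delta_{\max})>\alpha$ with probability at least $1-\alpha$, and then $\delta_{\rm L}\le\Delta_{\max}$. The upper bound is symmetric. If the marginals differ by a shift, then $\Delta_{\min}=\Delta_{\max}=\tau$. ∎

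**Proof of Corollary 2.** For strata, apply Lemma A1 within each stratum and add the inequalities. Then apply Lemma A2 with the group of within-stratum permutations. For clusters, apply Theorem 1 with the clusters as units. ∎
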